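\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title[Moment maps on pluriclosed manifolds]
{Moment maps and projectivity \\ for torus actions \\ on pluriclosed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Frankel's theorem on holomorphic torus actions from compact
K\"ahler manifolds to compact pluriclosed manifolds. A moment map exists
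exactly when every circle subgroup has a source and a sink, and this is
automatic when the holomorphic Euler characteristic is not zero. Its
components are then perfect Bott-Morse functions, its image is a convex
polytope, and its fibers are connected. We deduce that a compact
pluriclosed manifold with a holomorphic circle action having an isolated
source is a rational projective variety, and that a compact pluriclosed
threefold with a nontrivial holomorphic circle action and nonzero
holomorphic Euler characteristic is K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}
A Hermitian metric on a complex manifold is called \emph{pluriclosed}, or
strong K\"ahler with torsion, if its fundamental form satisfies
$dd^{c}\omega=0$. Such metrics exist on all compact complex surfaces, and
both Hermitian structures of a generalized K\"ahler manifold are of this
kind \cite{Gua}.

Holomorphic circle actions on compact K\"ahler manifolds are well
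understood. Frankel \cite{Fr} proved that an action with a fixed point has
a moment map, which is a perfect Bott-Morse function. Sommese \cite{So}
proved that its complexification is meromorphic. If the fixed points are
isolated, the manifold is projective and rational
(Carrell-Lieberman \cite{CL}, Carrell-Sommese \cite{CS}). For tori, the
moment map has convex image and connected fibers (Atiyah \cite{At},
Guillemin-Sternberg \cite{GS}). The theory of meromorphic actions was
developed further by Lieberman \cite{Li} and by Fujiki \cite{Fu}, who
covered the class $\mathcal{C}$ of manifolds bimeromorphic to K\"ahler
manifolds. This gives nothing more in the pluriclosed case, since a
pluriclosed manifold of class $\mathcal{C}$ is K\"ahler (Chiose \cite{Ch}).
In the presence of torsion, reduction \cite{BCG,LT} and convexity
\cite{Ni} have been studied with the moment map taken as part of the data.

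The problem treated here is to decide when these theorems hold for a
holomorphic torus action on a compact pluriclosed manifold. A fixed point
is no longer enough, as the Hopf surface shows (Example \ref{hopf}). Call a
fixed component of a nontrivial circle action a \emph{source} if all its
normal weights are positive, and a \emph{sink} if they are all negative. In
Section 2 we attach a closed $(1,1)$-form $\eta^{\xi}$ to each element
$\xi$ of the Lie algebra, and define moment maps as $dd^{c}$-potentials of
these forms (Definition \ref{moment}).

\begin{mainthm}
Let a torus $T$ act effectively and holomorphically on a compact connected
complex manifold $X$ with an invariant pluriclosed metric. The following
conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item the action has a moment map $\mu:X\to\ft^{*}$;
\item $T$ has a fixed point, and every $\eta^{\xi}$ is $dd^{c}$-exact;
\item every circle subgroup of $T$ has a source and a sink.
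\end{enumerate}
They are satisfied whenever $\chi(X,\OO_{X})\neq0$. If they are satisfied,
then
\begin{enumerate}[\rm(1)]
\item every component $\mu^{\xi}$ is a Bott-Morse function with even
indices and coindices, perfect over $\mathbb{Q}$, whose critical set is the
zero set of $\xi$;
\item the fibers of $\mu$ are connected;
\item $\mu(X)$ is the convex hull of the finite set $\mu(X^{T})$.
\end{enumerate}
\end{mainthm}

Invariance of the metric can always be arranged by averaging. The main
point is that (c) implies (a). The area of the disc swept out by the
backward orbit of a point is a potential for $\eta^{\xi}$ on the basin of a
source. We use it to prove that the complement of the basin is polar
(Proposition \ref{dense}). The maximum principle then shows that all orbits
from the source to the sink have the same area, and the potential extends
smoothly to $X$.

The moment map has strong consequences for the complex structure. We call a
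holomorphic circle action \emph{meromorphic} if its complexification
$\C^{*}\times X\to X$ extends to a meromorphic map
$\PP^{1}\times X\dashrightarrow X$.

\begin{mainthm}
Let the circle act nontrivially and holomorphically on a compact connected
complex manifold $X$ which admits a pluriclosed metric.
\begin{enumerate}[\rm(1)]
\item There is at most one source and at most one sink. The action is
meromorphic if and only if both exist.
\item If the action is meromorphic, with source $F$, then $X$ is K\"ahler
(resp.\ projective) if and only if $F$ is.
\item If $\chi(X,\OO_{X})\neq0$, the action is meromorphic. In this case
$X$ is K\"ahler if $\dim_{\C}F\leq2$, and projective if $\dim_{\C}F\leq1$.
\item If some isolated fixed point is a source, then $X$ is projective and
rational.
\end{enumerate}
\end{mainthm}

Here ``$X$ is K\"ahler'' means that $X$ admits some K\"ahler metric. For
instance, let $X$ be a compact connected pluriclosed $n$-fold with
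$\chi(X,\OO_{X})\neq0$. If a circle acts holomorphically with finitely many
fixed points, then $X$ is projective and rational. If a torus of dimension
at least $\max(1,n-2)$ acts effectively and holomorphically, then $X$ is
K\"ahler, since a suitable circle subgroup has fixed components of
dimension at most two. Thus the conclusions of the Carrell-Lieberman
theorem for circle actions hold with no K\"ahler, class $\mathcal{C}$ or
$\partial\bar\partial$-lemma hypothesis. The pluriclosed metric cannot be
replaced by a balanced one (Example \ref{toric}). Our results concern
compact tori; we prove nothing about general holomorphic vector fields.

Several ingredients are known. The pluriharmonicity of the area of compact
curves in a pluriclosed manifold was exploited by Ivashkovich \cite{Iv}.
Verbitsky \cite{Ve} used it to show that pluriclosed twistor spaces are
K\"ahler. In our setting no compact curve is given, and producing one is
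the main difficulty. The use of the maximum principle on fixed components
to identify the critical set is taken from Nitta \cite{Ni}.

In Section 2 we define moment maps and collect general facts on circle
actions. In Section 3 we construct the moment map and prove Theorem A.
Section 4 contains the proof of Theorem B and an application to generalized
K\"ahler manifolds.

\section{Torus actions on pluriclosed manifolds}
Throughout, $(X,J)$ is a compact connected complex manifold of complex
dimension $n$. We write $g$ for a Hermitian metric,
$\omega=g(J\cdot,\cdot)$, and $d^{c}=\sqrt{-1}(\bar\partial-\partial)$.

\subsection{Moment maps}
Let a torus $T$ act holomorphically, and let $\omega$ be invariant and
pluriclosed. We use the same letter for $\xi\in\ft$ and for the vector
field it generates. Put
\begin{equation*}
v=v_{\xi}=-J\xi,\qquad
\eta^{\xi}=d\,\iota_{v}\omega-\iota_{\xi}d^{c}\omega .
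\end{equation*}
The fields $\xi$ and $v$ commute, and $|\xi|^{2}=\iota_{\xi}\iota_{v}\omega$.
The form $\eta^{\xi}$ is real, $T$-invariant and linear in $\xi$.

\begin{lem}\label{eta}
The form $\eta^{\xi}$ is closed and of type $(1,1)$. Its pull-back to the
zero set of $\xi$ vanishes, and
\begin{equation}\label{basic}
\iota_{\xi}\eta^{\xi}=-d|\xi|^{2},\qquad
\mathcal{L}_{v}\eta^{\xi}=dd^{c}|\xi|^{2}.
\end{equation}
\end{lem}

\begin{proof}
A real holomorphic vector field $Y$ satisfies
$d^{c}\iota_{Y}+\iota_{Y}d^{c}=-\mathcal{L}_{JY}$. Hence on
$\xi$-invariant forms
\begin{equation*}
d\iota_{\xi}=-\iota_{\xi}d,\qquad
d^{c}\iota_{v}=-\iota_{v}d^{c},\qquad
d\iota_{v}+\iota_{v}d=\mathcal{L}_{v}=d^{c}\iota_{\xi}+\iota_{\xi}d^{c}.
\end{equation*}
It follows that $d\eta^{\xi}=\iota_{\xi}dd^{c}\omega=0$ and
$\iota_{\xi}\eta^{\xi}=-d\iota_{\xi}\iota_{v}\omega$. Moreover,
\begin{align*}
dd^{c}\iota_{\xi}\iota_{v}\omega
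&=d\left(\mathcal{L}_{v}\iota_{v}\omega+\iota_{\xi}\iota_{v}d^{c}\omega\right)\\
&=\mathcal{L}_{v}d\iota_{v}\omega-\iota_{\xi}\mathcal{L}_{v}d^{c}\omega
+\iota_{\xi}\iota_{v}dd^{c}\omega
=\mathcal{L}_{v}\eta^{\xi}.
\end{align*}
Write $v=Z+\bar Z$ with $Z$ holomorphic, so that
$\xi=\sqrt{-1}(Z-\bar Z)$. The $(2,0)$-parts of $d\iota_{v}\omega$ and of
$\iota_{\xi}d^{c}\omega$ are both equal to $-\iota_{\bar Z}\partial\omega$,
so $\eta^{\xi}$ has type $(1,1)$. Finally, $\iota_{v}\omega$ and
$\iota_{\xi}d^{c}\omega$ vanish at every zero of $\xi$, which gives the
assertion on the pull-back.
\end{proof}

\begin{defn}\label{moment}
A \emph{moment map} is a smooth $T$-invariant map $\mu:X\to\ft^{*}$ whose
components $\mu^{\xi}=\langle\mu,\xi\rangle$ satisfy
\begin{equation*}
dd^{c}\mu^{\xi}=\eta^{\xi},\qquad v_{\xi}\mu^{\xi}=|\xi|^{2}
\qquad(\xi\in\ft).
\end{equation*}
\end{defn}

A moment map is unique up to a constant. If $f$ is invariant and
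$dd^{c}f=\eta^{\xi}$, then
$\iota_{\xi}\eta^{\xi}=-d\iota_{\xi}d^{c}f=-d(v_{\xi}f)$. Comparing with
\eqref{basic}, we find that
\begin{equation}\label{const}
v_{\xi}f-|\xi|^{2}\ \text{ is constant.}
\end{equation}
So the second equation in the definition follows from the first as soon as
$\xi$ has a zero.

\begin{ex}
If $\omega$ is K\"ahler and $d\mu^{\xi}=-\iota_{\xi}\omega$, then
$d^{c}\mu^{\xi}=\iota_{v}\omega$. Thus an ordinary moment map is a moment
map in our sense. In the K\"ahler case $\eta^{\xi}$ is exact, hence
$dd^{c}$-exact, and condition (b) of Theorem A reduces to Frankel's
condition that a fixed point exists.
\end{ex}

\begin{ex}\label{hopf}
Let $X=(\C^{2}\setminus\{0\})/\langle2\rangle$ be the Hopf surface, with
the Euclidean metric divided by $|z|^{2}+|w|^{2}$. Let the circle rotate
$z$. The fixed set is the elliptic curve $\{z=0\}$. It is a source, and
there is no sink. On the set $\{w\neq0\}$ the function
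\begin{equation*}
h=\frac12\log\frac{|z|^{2}+|w|^{2}}{|w|^{2}}
\end{equation*}
satisfies $vh=|\xi|^{2}$, but it is unbounded. Here
$\chi(X,\OO_{X})=0$, the source is projective, and $X$ is not K\"ahler.
\end{ex}

\subsection{Sources and sinks}
In this subsection $T$ is a circle acting nontrivially, and $\xi$ is its
generator of period $2\pi$. Let $\varphi_{s}$ be the flow of $v$. The action
extends to a holomorphic action of $\C^{*}$ in which $e^{s}$ acts as
$\varphi_{s}$. Near each fixed point there is a coordinate polydisc on
which the circle acts diagonally, and in it $\varphi_{s}$ multiplies a
coordinate of weight $m$ by $e^{ms}$. We call these \emph{linear charts}.

For a fixed component $F$, let $W(F)$ be the set of $x$ such that
$\varphi_{s}(x)$ converges to a point of $F$ as $s\to-\infty$. If $F$ is a
source, $W(F)$ is open, and we call it the \emph{basin} of $F$. The basin
of a sink is defined by reversing the action. Put
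\begin{equation*}
h(x)=\int_{-\infty}^{0}|\xi|^{2}(\varphi_{s}(x))\,ds\in[0,\infty].
\end{equation*}
This invariant function is a supremum of continuous functions, so it is
lower semicontinuous.

\begin{lem}\label{limits}
\begin{enumerate}[\rm(1)]
\item If $h(x)<\infty$, then $t\mapsto t\cdot x$ extends holomorphically to
$t=0$. In particular $x\in W(F)$ for some fixed component $F$.
\item Let $E$ be the union of the sets $W(F)$ over the components $F$ which
are not sources. Then $E$ is contained in a countable union of locally
closed complex submanifolds of positive codimension.
\end{enumerate}
\end{lem}

\begin{proof}
The area of the map $t\mapsto t\cdot x$ on $0<|t|<1$ is $2\pi h(x)$. If it
is finite, the graph has finite area, and its closure is an analytic curve
by Bishop's extension theorem \cite{Bi}. The cluster set at $t=0$ is then
finite and connected. So the map extends, and its value at $0$ is a fixed
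point.

For (2), cover the fixed set by finitely many linear charts. If
$x\in W(F)$, then $\varphi_{s}(x)$ stays in one of them for all
sufficiently negative $s$, and its coordinates of negative weight must
vanish. Hence $W(F)$ is covered by the images of finitely many coordinate
subspaces under the maps $\varphi_{k}$, $k\in\mathbb{N}$. These subspaces
are proper unless $F$ is a source.
\end{proof}

We also need the following formula, which goes back to Kosniowski
\cite{Ko} and requires no condition on the metric.

\begin{lem}\label{todd}
We have
\begin{equation*}
\chi(X,\OO_{X})=\sum_{F\ \mathrm{source}}\chi(F,\OO_{F})
=\sum_{F\ \mathrm{sink}}\chi(F,\OO_{F}).
\end{equation*}
\end{lem}

\begin{proof}
By the holomorphic Lefschetz formula \cite{AS}, the character of
$\sum_{q}(-1)^{q}H^{q}(X,\OO_{X})$ is
\begin{equation*}
\sum_{F}\int_{F}\frac{\mathrm{td}(F)}{\prod_{j}(1-t^{-m_{j}}e^{-x_{j}})},
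\end{equation*}
where $m_{j}$ and $x_{j}$ are the weights and Chern roots of the normal
bundle. This tends to the first sum as $t\to\infty$ and to the second as
$t\to0$. A Laurent polynomial with finite limits at both ends is constant,
and its value at $t=1$ is $\chi(X,\OO_{X})$.
\end{proof}

\section{Existence and convexity of moment maps}
\subsection{The basin of a source}
We keep the notation of Section 2.2, assume that $\omega$ is invariant and
pluriclosed, and write $\eta=\eta^{\xi}$.

\begin{lem}\label{potential}
On the basin of a source $F$, the function $h$ is smooth and satisfies
$dd^{c}h=\eta$ and $vh=|\xi|^{2}$.
\end{lem}

\begin{proof}
In a linear chart at a point of $F$ we have
$\varphi_{s}(y,z)=(y,e^{m_{1}s}z_{1},\dots,e^{m_{r}s}z_{r})$ with all
$m_{j}\geq1$. Since $|\xi|^{2}$ vanishes on $\{z=0\}$, the function
$|\xi|^{2}\circ\varphi_{s}$ and all its derivatives are $O(e^{s})$ as
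$s\to-\infty$, locally uniformly on the basin. Thus $h$ is smooth and we
may differentiate under the integral sign. The maps $\varphi_{s}$ converge
smoothly on compact sets to a retraction onto $F$, so
$\varphi_{s}^{*}\eta\to0$ by Lemma \ref{eta}. Now \eqref{basic} gives
\begin{equation*}
dd^{c}h=\int_{-\infty}^{0}\varphi_{s}^{*}\mathcal{L}_{v}\eta\,ds
=\eta-\lim_{s\to-\infty}\varphi_{s}^{*}\eta=\eta .
\end{equation*}
The second equation is immediate from the definition of $h$.
\end{proof}

We use the following facts of classical potential theory
\cite[Chapter 5]{AG}. A subset of $\R^{2n}$ is \emph{polar} if it is
locally contained in the $-\infty$ set of a subharmonic function which is
not identically $-\infty$. One such function can then be chosen globally.
Polar sets have measure zero, a countable union of polar sets is polar, and
a closed polar set does not disconnect a domain. A subharmonic function
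which is locally bounded above near a closed polar set extends across it by
taking upper limits, and a bounded harmonic function extends harmonically.
We call a subset of $X$ polar if it is polar in every holomorphic
coordinate ball. By Lemma \ref{limits}, the set $E$ is polar.

\begin{prop}\label{dense}
The complement of the basin $B$ of a source is polar. In particular there
is at most one source, and likewise at most one sink.
\end{prop}

\begin{proof}
First we claim that
\begin{equation}\label{blowup}
h(y)\to\infty\quad\text{as}\quad y\to x,\qquad
\text{for every } x\in\partial B\setminus E .
\end{equation}
Indeed, the basins of the sources are open and pairwise disjoint, so $x$
lies in none of them. As $x\notin E$, Lemma \ref{limits} gives
$h(x)=\infty$. The claim follows by lower semicontinuity.

Let $D$ be a coordinate ball which meets $B$. By Lemma \ref{eta} there is a
smooth real function $\rho$ on $D$ with $dd^{c}\rho=\eta$. Choose a
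subharmonic function $\psi\not\equiv-\infty$ on $D$ which equals $-\infty$
on $E\cap D$, and define
\begin{equation*}
u=\begin{cases}
\rho-h+\psi&\text{on } D\cap B,\\
-\infty&\text{on } D\setminus B.
\end{cases}
\end{equation*}
On $D\cap B$ the function $\rho-h$ is pluriharmonic by Lemma
\ref{potential}, so $u$ is subharmonic there. Let $x\in D\cap\partial B$.
If $x\notin E$, then $u(y)\to-\infty$ as $y\to x$ by \eqref{blowup}, since
$\rho+\psi$ is locally bounded above. If $x\in E$, the same holds because
$h\geq0$ and $\psi$ is upper semicontinuous with $\psi(x)=-\infty$. Hence
$u$ is upper semicontinuous on $D$. The local sub-mean value inequality is
trivial at points outside $B$. So $u$ is subharmonic on $D$, and it is
finite almost everywhere on the nonempty open set $D\cap B$. Therefore
$D\setminus B$ is polar.

In particular $D\subset\overline{B}$. Thus $\overline{B}$ is open and
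closed, so $\overline{B}=X$ and every coordinate ball meets $B$. Two
disjoint open sets cannot both be dense, which gives the uniqueness.
\end{proof}

\begin{prop}\label{existence}
A circle action with a source and a sink has a moment map.
\end{prop}

\begin{proof}
Let $B$ and $B'$ be the two basins, and put $U=B\cap B'$. By Proposition
\ref{dense}, $X\setminus U$ is a closed polar set. Lemma \ref{potential}
for the reversed action shows that
\begin{equation*}
h'(x)=\int_{0}^{\infty}|\xi|^{2}(\varphi_{s}(x))\,ds
\end{equation*}
is smooth on $B'$ and satisfies $dd^{c}h'=-\eta$. Hence $-(h+h')$ is a
nonpositive pluriharmonic function on $U$. Its extension to $X$ by upper
limits is subharmonic in every coordinate ball. Since $X$ is compact and
connected, the maximum principle shows that it is constant.

It follows that $h$ is bounded on $U$. If $\rho$ is a smooth local
potential of $\eta$, the harmonic function $h-\rho$ is locally bounded near
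$X\setminus U$, and so extends harmonically across it. Thus $h|_{U}$ extends
to a smooth function $\mu$ on $X$. It is invariant and satisfies the
equations of Lemma \ref{potential} on the dense set $U$, hence everywhere.
\end{proof}

\subsection{A proof of Theorem A}
We return to an effective action of a torus $T$. The first paragraph of the
next proof follows \cite[Proposition 3.1]{Ni}.

\begin{lem}\label{BM}
Let $\mu$ be a moment map and $\xi\in\ft$. Then $\mu^{\xi}$ is a
Bott-Morse function whose critical set is the zero set of $\xi$. Its index
(resp.\ coindex) along a component is twice the number of negative
(resp.\ positive) normal weights of $\xi$. It is perfect over $\mathbb{Q}$.
\end{lem}

\begin{proof}
Since $v\mu^{\xi}=|\xi|^{2}$, every critical point is a zero of $\xi$.
Conversely, let $F$ be a component of the zero set. It is a compact complex
submanifold, and $\mu^{\xi}|_{F}$ is pluriharmonic by Lemma \ref{eta},
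hence constant. The gradient of $\mu^{\xi}$ is invariant under the flow of
$\xi$, so along $F$ it is tangent to $F$. Therefore it vanishes on $F$.

Let $p\in F$ and let $A$ be the linearization of $v$ at $p$. It is complex
linear and self-adjoint, with kernel $T_{p}F$. Its nonzero eigenvalues are
the normal weights. Let $N^{\pm}$ be the sums of its positive and negative
eigenspaces, and let $S$ be the Hessian of $\mu^{\xi}$ at $p$. The
quadratic terms of $v\mu^{\xi}=|\xi|^{2}$ give $S(Au,u)=|Au|^{2}$. For
eigenvectors $u,u'$ with eigenvalues $a,b$, polarization yields
\begin{equation*}
(a+b)\,S(u,u')=2ab\,g(u,u').
\end{equation*}
So $S=g(A\cdot,\cdot)$ on each of $N^{+}$ and $N^{-}$. Being positive
definite on $N^{+}$ and negative definite on $N^{-}$, the form $S$ is
nondegenerate on the normal space, with the stated index and coindex.

The negative bundles are isomorphic to complex bundles and hence
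orientable. By the Morse inequalities, the total Betti number of $X$ is at
most that of the critical set. The critical set is the fixed set of the
closure of $\exp(\R\xi)$, so the localization theorem for torus actions
gives the opposite inequality. Hence $\mu^{\xi}$ is perfect.
\end{proof}

We first prove that the three conditions are equivalent. Condition (b)
implies (a): choose invariant potentials for a basis of $\ft$, extend
linearly, and use \eqref{const}. If (a) holds, take $\xi$ generating a
dense subgroup of $T$. A maximum point of $\mu^{\xi}$ is then fixed by $T$,
so (b) holds. For the generator $\xi$ of a circle subgroup, $\mu^{\xi}$ is
not constant, and by Lemma \ref{BM} its minimum is attained on a source and
its maximum on a sink. So (a) also implies (c).

Assume (c). Proposition \ref{existence} gives potentials of $\eta^{\xi}$
for $\xi$ in a basis of the integral lattice. Average them over $T$ and
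extend linearly to a map $\mu:X\to\ft^{*}$. By \eqref{const}, the function
$v_{\xi}\mu^{\xi}-|\xi|^{2}$ is constant on $X$. This constant is a
quadratic form in $\xi$. It vanishes on the lattice, because every circle
subgroup has a fixed point. Hence it vanishes identically, and (a) holds.
If $\chi(X,\OO_{X})\neq0$, then (c) follows from Lemma \ref{todd}.

Assertion (1) is Lemma \ref{BM}. For (2) and (3) we use Atiyah's induction
\cite{At}, which needs no closed two-form (compare \cite[Appendix G]{GGK}
and \cite[Section 3.2]{Ni}). For a linear subspace
$\mathfrak{a}\subset\ft$, let $\mu_{\mathfrak{a}}:X\to\mathfrak{a}^{*}$ be
the projection of $\mu$. We show by induction on $\dim\mathfrak{a}$ that it
has connected fibers and convex image. This is clear for $\mathfrak{a}=0$.

Let $O\subset\mathfrak{a}^{*}$ be open and convex, and let
$x,y\in\mu_{\mathfrak{a}}^{-1}(O)$. Points with finite stabilizer are
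dense, and $\mu_{\mathfrak{a}}$ is a submersion at such points by Lemma
\ref{BM}. After moving $x$ and $y$ arbitrarily little, we may assume that
they are such points and have distinct images. Let
$\mathfrak{b}\subset\mathfrak{a}$ be the kernel of
$\mu_{\mathfrak{a}}(y)-\mu_{\mathfrak{a}}(x)$. By Sard's theorem, a further
small move puts $x$ and $y$ on the same regular level $Q$ of
$\mu_{\mathfrak{b}}$. The manifold $Q$ is connected by induction.

Fix $\zeta\in\mathfrak{a}\setminus\mathfrak{b}$, and let $p$ be a critical
point of $\mu^{\zeta}|_{Q}$. Then $p$ is critical for $\mu^{\xi}$ on $X$
for some $\xi\in\zeta+\mathfrak{b}$. Let $F$ be the component of the zero
set of $\xi$ through $p$. Along $F$, the gradients of the components of
$\mu_{\mathfrak{b}}$ are tangent to $F$, by invariance. So $F$ is
transverse to $Q$, and its normal space at $p$ lies in $T_{p}Q$. Since
$\mu^{\xi}-\mu^{\zeta}$ is constant on $Q$, the function $\mu^{\zeta}|_{Q}$
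is Bott-Morse with even indices and coindices. Such a function on a compact
connected manifold has connected levels \cite{At}, and therefore the
preimage of every closed interval is connected.

Consequently $x$ and $y$ lie in a connected subset of $Q$ which is mapped
onto the segment between their images. This shows that
$\mu_{\mathfrak{a}}^{-1}(O)$ is connected, because its components are open
and the small moves do not leave them. Taking $O=\mathfrak{a}^{*}$ and
passing to limits, we also see that the compact set $\mu_{\mathfrak{a}}(X)$
is convex. A nonempty fiber is a decreasing intersection of compact
connected sets $\overline{\mu_{\mathfrak{a}}^{-1}(O)}$, where $O$ runs
through small balls. So it is connected, and the induction is complete.

Finally, $\mu$ is constant on each component of $X^{T}$. For a dense set of
$\xi\in\ft$, the maximum of $\mu^{\xi}$ is attained on $X^{T}$. Hence the
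convex set $\mu(X)$ is the convex hull of $\mu(X^{T})$. This completes the
proof of Theorem A.

\section{Meromorphic actions and projectivity}
In this section we consider a nontrivial circle action and fix an invariant
pluriclosed form $\omega$.

\subsection{The family of orbits}
We use Barlet's space of compact $1$-cycles \cite{Ba} in a compact
Hermitian manifold. The area is a continuous function on this space, and
closed sets on which it is bounded are compact \cite{Bi,Li}. If the metric
is pluriclosed, the area is pluriharmonic on the regular part of every
analytic subset, because integration over the fibers of the incidence
family commutes with $dd^{c}$ (see \cite{Iv}).

\begin{prop}\label{mero}
The action is meromorphic if and only if it has a source and a sink.
\end{prop}

\begin{proof}
A meromorphic map on $\PP^{1}\times X$ is holomorphic outside an analytic
set of codimension at least two. So for a meromorphic action,
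$\lim_{t\to0}t\cdot x$ exists for all $x$ in a nonempty open set. This set
is not contained in the null set $E$, and therefore there is a source. In
the same way there is a sink.

Conversely, suppose that both exist, and let $\mu$ be the moment map. As
$v\mu=|\xi|^{2}$, every orbit has finite area. By Lemma \ref{limits}, each
map $t\mapsto t\cdot x$ extends to $f_{x}:\PP^{1}\to X$. Let $C_{x}$ be its
graph in $\PP^{1}\times X$. We give $\PP^{1}\times X$ the pluriclosed
product metric for which $\PP^{1}$ has area one. Let $U$ be the
intersection of the two basins. It is open, dense and connected by
Proposition \ref{dense}. The linear charts show that $f_{x}(t)$ is
holomorphic on $\PP^{1}\times U$, and
\begin{equation}\label{area}
\operatorname{area}(C_{x})=1+2\pi(\max\mu-\min\mu)\qquad(x\in U).
\end{equation}

Let $\C^{*}$ act diagonally on $\PP^{1}\times X$. The invariant $1$-cycles
of degree one over $\PP^{1}$ form a closed analytic subset $\mathcal{S}$ of
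the cycle space. Every component of such a cycle is invariant. So the cycle
has the form $C_{x}+R$, with $x\in X$ and $R$ supported over
$\{0,\infty\}$. If it is close to $C_{x_{0}}$ with $x_{0}\in U$, then
$x\in U$. Moreover $R$ then lies in two small coordinate balls, so that
$R=0$. Thus $\{C_{x}\mid x\in U\}$ is open in $\mathcal{S}$. Being a
holomorphic image of a connected manifold, it lies in an irreducible
component $\mathcal{S}_{0}$.

The area is pluriharmonic on the connected regular part of
$\mathcal{S}_{0}$, and by \eqref{area} it is constant on a nonempty open
subset. Hence it is constant on $\mathcal{S}_{0}$, and $\mathcal{S}_{0}$ is
compact. By the proper mapping theorem,
\begin{equation*}
\Gamma=\{(t,x,y)\mid (1,x)\text{ and }(t,y)
\text{ lie on a common cycle of }\mathcal{S}_{0}\}
\end{equation*}
is a compact analytic subset of $\PP^{1}\times X\times X$. Every $x\in X$
occurs in it, since $U$ is dense. The part of $\Gamma$ over $\C^{*}$ is
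therefore the graph of the action. So the closure of this graph is an
irreducible component of $\Gamma$, and the action is meromorphic.
\end{proof}

The next lemma adapts the description of the open cell in \cite{CS,Fu}.

\begin{lem}\label{bimero}
Suppose that the action is meromorphic, with source $F$. Then $X$ is
bimeromorphic to a subvariety of the projectivization of a holomorphic
vector bundle over $F$. If $F$ is a point, $X$ is bimeromorphic to
$\PP^{n}$.
\end{lem}

\begin{proof}
Let $B$ be the basin of $F$ and $\pi:B\to F$ the limit map. Let
$\mathcal{A}_{m}$ be the sheaf on $F$ of germs of holomorphic functions on
$X$ satisfying $f(t\cdot x)=t^{m}f(x)$. Then $\mathcal{A}_{0}=\OO_{F}$. In
a linear chart $(y,z)$, the monomials in $z$ of weight $m$ form a basis of
$\mathcal{A}_{m}$ over $\mathcal{A}_{0}$. There are finitely many, since
all normal weights are positive. Let $\mathcal{A}$ be the vector bundle
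$\mathcal{A}_{1}\oplus\dots\oplus\mathcal{A}_{k}$, where $k$ is the largest
normal weight.

A section $f$ of $\mathcal{A}_{m}$ over $V\subset F$ extends to
$\pi^{-1}(V)$ by the rule $f(x)=t^{-m}f(t\cdot x)$ for small $t$.
Evaluation thus defines a holomorphic map $j:B\to\mathcal{A}^{*}$ over $F$.
It is injective, because the coordinates $z_{i}$ are local sections of
$\mathcal{A}$.

We show that $j$ extends meromorphically. The action map is holomorphic on
$\C\times B$. Choose a smooth modification $Y\to\PP^{1}\times X$, which is
an isomorphism over $\C\times B$, such that the action lifts to a
holomorphic map $\Phi:Y\to X$. Let $X'\subset Y$ be the strict transform of
$\{0\}\times X$. It is bimeromorphic to $X$ and contains $\{0\}\times B$ as
a dense open subset. So $\Phi$ maps $X'$ to $F$, and extends $\pi$.

Let $f$ be a section of $\mathcal{A}_{m}$ defined on a linear chart $D$.
The function $t^{-m}f\circ\Phi$ is meromorphic on $\Phi^{-1}(D)$. It is
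holomorphic at the points of $\{0\}\times B$ in this set, where it equals
the extension of $f$. Hence it restricts to a meromorphic function on
$X'\cap\Phi^{-1}(D)$. These open sets cover $X'$, and we obtain a
meromorphic map from $X$ to the projective completion of $\mathcal{A}^{*}$.
It is injective on $B$, whose complement has measure zero. So it is
generically finite of degree one onto its image, that is, bimeromorphic.

If $F$ is a point, the same argument applies to the injective map
$(z_{1},\dots,z_{n}):B\to\C^{n}\subset\PP^{n}$.
\end{proof}

\subsection{A proof of Theorem B}
Assertion (1) follows from Propositions \ref{dense} and \ref{mero}.

For (2), the ``only if'' parts are clear. If $F$ is K\"ahler, so is the
projectivization of any holomorphic vector bundle over it, and $X$ is of
class $\mathcal{C}$ by Lemma \ref{bimero}. Chiose's theorem \cite{Ch}
states that a compact complex manifold of class $\mathcal{C}$ with a
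pluriclosed metric is K\"ahler. So $X$ is K\"ahler. If $F$ is projective,
the lemma also shows that $X$ is Moishezon, and a K\"ahler Moishezon
manifold is projective.

Suppose that $\chi(X,\OO_{X})\neq0$. By Lemma \ref{todd} there are a source
and a sink, so the action is meromorphic. Since the source $F$ is unique,
the same lemma gives $\chi(F,\OO_{F})=\chi(X,\OO_{X})\neq0$. If
$\dim_{\C}F\leq1$, then $F$ is projective. If $\dim_{\C}F=2$, we use the
classification of compact complex surfaces \cite{BHPV}. A minimal
non-K\"ahler surface is either of class VII, with $h^{0,1}=1$ and
$h^{0,2}=0$, or elliptic with $c_{1}^{2}=c_{2}=0$. In both cases its
holomorphic Euler characteristic is zero, and this number is unchanged by
blowing up. So $F$ is K\"ahler. Now (3) follows from (2).

Finally, suppose that a point is a source. It is the only source by
Proposition \ref{dense}, so $\chi(X,\OO_{X})=1$ by Lemma \ref{todd}. Then
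$X$ is projective by (3) and rational by Lemma \ref{bimero}. This completes
the proof of Theorem B.

\subsection{Generalized K\"ahler manifolds}
A twisted generalized K\"ahler structure
$(\mathcal{J}_{1},\mathcal{J}_{2})$ determines a metric $g$ and two complex
structures $J_{\pm}$, for each of which $g$ is pluriclosed \cite{Gua}.
Consider a circle action which preserves the pair and has a generalized
moment map $f$ with respect to $\mathcal{J}_{1}$, in the sense of Lin and
Tolman \cite{LT}. On a compact manifold, Nitta
\cite[Proposition 3.1 and its proof]{Ni} showed that $f$ is a Bott-Morse
function whose critical set is the fixed set. He also showed that, at a
fixed point, the endomorphism $L=[\xi,\cdot\,]$ of the tangent space and
the Hessian endomorphism $S$ of $f$ satisfy
\begin{equation}\label{nitta}
L=-\tfrac12(J_{+}-J_{-})S .
\end{equation}

\begin{cor}
Let $M$ be a compact connected twisted generalized K\"ahler manifold with a
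nontrivial circle action as above. Then the action is meromorphic for both
$J_{+}$ and $J_{-}$. If $f$ attains its minimum on a fixed component of
real dimension at most two, then $(M,J_{+})$ and $(M,J_{-})$ are
projective. If this component is a point, they are rational.
\end{cor}

\begin{proof}
Consider the normal space at a point where $f$ is minimal or maximal, and
put $K=J_{+}-J_{-}$. There $S$ is definite, while $L$ is invertible,
skew-adjoint and commutes with $J_{\pm}$. By \eqref{nitta}, $K$ is
invertible, and taking adjoints gives $KS=SK$. Thus $4L^{2}=K^{2}S^{2}$.
The operator $K^{2}=-2-J_{+}J_{-}-J_{-}J_{+}$ commutes with $J_{\pm}$.
Hence $S^{2}$ commutes with $J_{\pm}$, and so does its definite square root
$S$. Using \eqref{nitta} again, we see that $K$ commutes with $J_{+}$, that
is, $J_{+}J_{-}=J_{-}J_{+}$. Then $K(J_{+}+J_{-})=0$, so
\begin{equation*}
J_{-}=-J_{+},\qquad L=-J_{+}S=J_{-}S
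\end{equation*}
on the normal space. For each of the two complex structures, therefore, one
extremum of $f$ is a source and the other is a sink. We apply Theorem B,
reversing the action if necessary.
\end{proof}

\subsection{Concluding remarks}
The conditions of Theorem A do not force $X$ to be K\"ahler. They hold for
the rotation of $\PP^{1}$ in $\Sigma\times\PP^{1}$, where $\Sigma$ is any
compact complex surface. Example \ref{hopf} shows that a source does not
imply the existence of a sink, and that the hypothesis on
$\chi(X,\OO_{X})$ cannot be removed from Theorem B (3). The pluriclosed
condition is also needed.

\begin{ex}\label{toric}
Let $X$ be a smooth complete toric variety which is not projective. It has
$\chi(X,\OO_{X})=1$, and a generic circle in its torus has finitely many
fixed points, one of which is a source. Since $X$ is Moishezon, it
satisfies the $\partial\bar\partial$-lemma and is balanced \cite{AB}. So
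neither of these properties can replace the pluriclosed metric in
Theorem B.
\end{ex}

We do not know whether the bound $\dim_{\C}F\leq2$ in Theorem B (3) is
necessary. By Theorem B (2) and the example of $F\times\PP^{1}$, removing
it is equivalent to a statement which involves no group action: that every
compact connected pluriclosed manifold with nonzero holomorphic Euler
characteristic is K\"ahler.

\end{document}
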